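\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\vv{{\underline{v}}}
\def\uu{{\underline{u}}}
\def\tt{{\underline{t}}}
\def\ee{{\underline{e}}}
\def\mm{{\underline{m}}}
\def\1{\underline{1}}
\def\P{\mathbb P}
\def\LL{\mathbb L}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\K{\mathbb K}
\def\C{\mathbb C}
\def\OO{{\cal O}}
\def\X{{\cal X}}
\def\D{{\cal D}}
\def\cA{{\cal A}}
\def\cK{{\cal K}}
\def\cL{{\cal L}}
\def\cN{{\cal N}}
\def\cR{{\cal R}}
\def\bP{{\bf P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{example}
{\smallskip\noindent{\bf Example\/}.}{\smallskip\par}
\newenvironment{remark}
{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{proof}
{\noindent{\bf Proof\/}.}{{ $\Box$}\smallskip\par}

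\title{Motivic Poincar\'e series without cancellation and the cohomology
of the extended semigroup.
\footnote{Math. Subject Class. 14H20, 32S25, 32S22, 05B35}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Campillo, Delgado and Gusein-Zade expressed the motivic Poincar\'e series of a
plane curve singularity through an embedded resolution, as an infinite sum in
which most terms cancel. We replace it by a finite sum of geometric series with
no cancellation. Our formula extends to every finite collection of curve and
divisorial valuations on a rational surface singularity, and it lifts from the
Grothendieck ring to cohomology: the fibres of the extended semigroup have
torsion free cohomology, and the formula gives its ranks in each degree and
weight. The matroids of the fibres of plane curves are exactly the loopless
matroids built from uniform ones by direct sums and 2-sums. A normal surface
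singularity is rational if and only if the curves on it produce no other
matroids.
\end{abstract}

\section*{Introduction}

Let $C=\bigcup_{k=1}^r C_k$ be a reduced plane curve singularity. The orders
$\vv(g)=(v_1(g),\ldots,v_r(g))$ of a function $g$ on the branches $C_k$ define
a multi-index filtration, whose Poincar\'e series is, for $r>1$, the Alexander
polynomial of the link of $C$ (\cite{duke}). In \cite{cdg} Campillo, Delgado and
Gusein-Zade introduced the generalized (motivic) Poincar\'e series
$P_g(\tt,q)$. Its coefficient at $\tt^{\,\vv}$ is the motivic measure of the
projectivized set of functions with $\vv(g)=\vv$. Their main theorem writes
$P_g$ as a sum over all ways in which the strict transform of $\{g=0\}$ can
meet the total transform of $C$ in an embedded resolution. The sum is infinite
and involves infinitely many cancellations, even for a smooth curve. They also
gave a formula for the divisorial filtration defined by {\it all} components of
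a modification of the plane.

Gorsky \cite{gor} analysed the cancellations and obtained a finite algorithm,
which uses alternating sums and a division of polynomials. Rationality was also
proved in \cite{mz}, and perfect ground fields were treated in \cite{moy}.
Gorsky and N\'emethi \cite{gn} showed that, for a curve, each coefficient of
$P_g$ is essentially the Poincar\'e polynomial of the complement of a hyperplane
arrangement. They also identified it with a graded piece of link Floer homology.
For the filtration by all components of a resolution of a rational surface
singularity, the corresponding subspace arrangements and their classes in the
Grothendieck ring were described by N\'emethi and Nagy (see \cite{nem} and
\cite[Section~2]{nn}). For other collections of plane valuations the ordinary
Poincar\'e series was found in \cite{dgn}, \cite{cdgh}, and it was shown in
\cite{hilb} that $P_g$ determines the topological type.

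Here we consider an arbitrary finite collection of curve and divisorial
valuations on a rational surface singularity. We compute a refinement
$\bP(\tt,q,z)$ of $P_g$ which records the cohomology of the sets
$\{\vv(g)=\vv\}$, and we show that this cohomology has no torsion
(Theorem~\ref{theo1}). In the formula each monomial $\tt^{\,\vv}$ occurs once
and all terms are positive. For a curve it gives $P_g$ as a finite sum of
geometric series in which nothing cancels. We then determine exactly which
matroids occur for plane curves (Theorem~\ref{theo2}). Finally we show that the
class of surfaces cannot be enlarged: both results fail on every non-rational
normal surface singularity (Theorem~\ref{theo3}).

The main change from \cite{cdg} is that the set $\{\vv(g)=\vv\}$ is not cut into
strata. We describe it as a whole, through the cycle of its general member.
Passing to a least cycle is the classical unloading procedure; see \cite{lau},
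\cite{ln} for related uses. The cycles obtained are a variant of the superstable
configurations of chip-firing (\cite{gk}).

\section{Fibres of the extended semigroup and their cohomology.}\label{sec1}

Let $(V,0)$ be a normal complex surface germ, possibly smooth, and let
$\OO=\OO_{V,0}$. Let $v_\lambda$, $\lambda\in\Lambda$, be a finite non-empty
collection of curve and divisorial valuations centred at the origin. For
$\vv\in\Z^\Lambda$ put
$$
J(\vv)=\{g\in\OO:\ \vv(g)\ge\vv\},\qquad h(\vv)=\dim\OO/J(\vv).
$$
Let $S$ be the semigroup of all vectors $\vv(g)$ with finite entries, and let
$\1_I$ be the characteristic vector of $I\subset\Lambda$. The fibre of the
extended semigroup over $\vv$ is the space
$$
F_\vv=\bigl(J(\vv)/J(\vv+\1_\Lambda)\bigr)\setminus
\bigcup_{\lambda\in\Lambda}
\bigl(J(\vv+\1_{\{\lambda\}})/J(\vv+\1_\Lambda)\bigr).
$$
It is non-empty exactly for $\vv\in S$. Put $q=\LL^{-1}$, where $\LL$ is the
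class of the affine line. By \cite[Proposition~2]{cdg},
\begin{equation}\label{eq1}
P_g(\tt,q)=\frac{1}{1-q}\sum_{\vv\in S}\ \sum_{I\subset\Lambda}
(-1)^{\#I}q^{\,h(\vv+\1_I)}\,\tt^{\,\vv}.
\end{equation}
The reader may take (\ref{eq1}) as the definition of $P_g$.

Let $\cA=\{W_\lambda\}_{\lambda\in\Lambda}$ be a family of subspaces of a finite
dimensional complex vector space $W$. Put $W_I=\bigcap_{\lambda\in I}W_\lambda$
and $\rho(I)=\mbox{codim}\,W_I$. Let $G(\cA)$ be the free abelian group with
basis $x_I$, $I\subset\Lambda$, where $x_I$ has {\it degree} $\#I$ and
{\it weight} $\rho(I)$. Order $\Lambda$ and put
$$
\partial x_I=\sum_{\lambda\in I:\ \rho(I\setminus\{\lambda\})=\rho(I)}
\pm\, x_{I\setminus\{\lambda\}}
$$
with the usual simplicial signs. This complex (see \cite{yuz}) depends only on
the function $\rho$. Denote its homology in degree $j$ and weight $m$ by
$H_{j,m}(\cA)$. We use the Goresky--MacPherson formula in the following form.

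\begin{proposition}[{\cite[Part III]{gm}, \cite{dgm}}]\label{prop1}
Let all $W_\lambda$ be proper subspaces and let
$F=W\setminus\bigcup W_\lambda$. Then
$$
H^p(F;\Z)\cong\bigoplus_{2m-j=p}H_{j,m}(\cA).
$$
Over $\Q$, the summand $H_{j,m}(\cA)$ gives the graded piece of weight $2m$ of
the mixed Hodge structure.
\end{proposition}

(The formula is usually stated in terms of intervals of the intersection
lattice. The two forms agree by the nerve lemma, applied to the part of $G(\cA)$
with $W_I$ fixed.) Put
$$
B(\cA)=\sum_{j,m}\mbox{rk}\,H_{j,m}(\cA)\,z^jq^m,
$$
and let $B_\vv(q,z)$ be this polynomial for the arrangement which defines
$F_\vv$. Thus the Poincar\'e polynomial of $F_\vv$ is $B_\vv(\tau^2,\tau^{-1})$.

\begin{definition}
The {\it cohomological Poincar\'e series} of the collection $\{v_\lambda\}$ is
$$
\bP(\tt,q,z)=\sum_{\vv\in S}q^{\,h(\vv)}B_\vv(q,z)\,\tt^{\,\vv}.
$$
\end{definition}

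For $F_\vv$ one has $\rho(I)=h(\vv+\1_I)-h(\vv)$. Taking the Euler
characteristic of the complex in each weight, we get
\begin{equation}\label{eq2}
\bP(\tt,q,-1)=(1-q)\,P_g(\tt,q).
\end{equation}

\section{The series $\bP(\tt,q,z)$ on a rational surface
singularity.}\label{sec2}

Let $(V,0)$ be rational, for instance $(\C^2,0)$. Let
$C=\bigcup_{k\in K_0}C_k$ be the curve, possibly empty, whose branches give the
curve valuations of the collection. Let $\pi:(\X,\D)\to(V,0)$ be an embedded
resolution of $C$ on which all the divisorial valuations appear, with
$\D=\bigcup_{i=1}^sE_i$, $s\ge1$. The divisorial valuations correspond to a
subset $M\subset\{1,\ldots,s\}$, and $\Lambda$ is the disjoint union of $K_0$
and $M$. The strict transform $\widetilde C_k$ meets $\D$ transversally at a
smooth point $P_k\in E_{i(k)}$, and these points are distinct. Put
$r_i=\#\{k:\ i(k)=i\}$.

For an integral cycle $w=\sum w_iE_i$ put
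$$
d_i(w)=-\,w\circ E_i,\qquad \Phi(w)=-\frac12\,w\circ(w+\K),
$$
where $\K$ is the canonical divisor of $\X$. Let $\vv(w)\in\Z^\Lambda$ have the
entries $w_{i(k)}$ for $k\in K_0$ and $w_i$ for $i\in M$. We need three standard
facts (\cite{art}, \cite{lip}).
\begin{itemize}
\item[(R1)] The $E_i$ are projective lines and the dual graph of $\D$ is a tree.
\item[(R2)] A line bundle on the germ $(\X,\D)$ is determined by its degrees on
the $E_i$.
\item[(R3)] If all $d_i(w)\ge0$, then $w\ge 0$ and the ideal
$H^0(\X,\OO_\X(-w))$ has codimension $\Phi(w)$ in $\OO$.
\end{itemize}

\begin{definition}
A cycle $w$ with all $d_i(w)\ge0$ is {\it minimal} if there is no non-zero
effective cycle $y$ such that $y_i=0$ for $i\in M$ and
$$
d_i(w-y)\ge r_i\quad\mbox{whenever } y_i>0 .
$$
The set of minimal cycles is denoted by $\cR$.
\end{definition}

Only finitely many $y$ have to be tested, since such a $y$ satisfies $y\le w$ by
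(R3). The condition involves only the numbers $d_i(w)$ with $i\notin M$. Taking
$y=E_i$ gives
\begin{equation}\label{eq3}
0\le d_i(w)<r_i-E_i\circ E_i\qquad(w\in\cR,\ i\notin M).
\end{equation}

For a cycle $w$ and a subset $K\subset K_0$ put
$$
n_i=n_i(w,K)=d_i(w)-\#\{k\in K:\ i(k)=i\}.
$$
We call $K$ {\it admissible} for $w$ if all $n_i\ge0$.

Take $E_1$ as the root of the dual tree. A {\it colouring} $\varepsilon$ assigns
one of the colours ${\sf f},{\sf u},{\sf o}$ to each component. Given $w$, an
admissible $K$ and a colouring, put
\begin{eqnarray*}
a_i&=&\#\{\mbox{children of $E_i$ of colour }{\sf u}\}
+\#\{k\in K_0\setminus K:\ i(k)=i\},\\
b_i&=&\#\{\mbox{children of $E_i$ of colour }{\sf o}\}.
\end{eqnarray*}
Define $\omega_i$, $1\le i\le s$, by the table below. In it
$(n,a,b)=(n_i,a_i,b_i)$, and the column is the colour of $E_i$. The symbol
$\langle\,\cdot\,\rangle$ is $1$ if the enclosed condition holds and $0$
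otherwise, and $\binom{a-1}{j}=0$ unless $0\le j\le a-1$.
{\small
$$
\renewcommand{\arraystretch}{1.7}
\begin{array}{l|c|c|c}
&{\sf f}&{\sf u}&{\sf o}\\ \hline
a\ge1&q^b(1+zq)\sum\limits_{0\le j<n-b}\binom{a-1}{j}(zq)^j&
q^b\binom{a-1}{n-b}(zq)^{n-b}&0\\
a=0,\ i\notin M&\langle b\le n\rangle\,q^b&0&\langle b>n\rangle\,q^n\\
a=0,\ i\in M&\langle b<n\rangle\,q^b&\langle b=n\rangle\,q^n&
\langle b<n\rangle\,zq^n
\end{array}
$$
}
Let $\omega_0$ be $1$, $1+zq$ or $q$ when the root has colour ${\sf f}$,
${\sf u}$ or ${\sf o}$ respectively, and put
$$
\Omega_{w,K}(q,z)=\sum_{\varepsilon}\ \prod_{i=0}^s\omega_i .
$$

\begin{theorem}\label{theo1}
For any finite collection of curve and divisorial valuations on a rational
surface singularity, the groups $H^*(F_\vv;\Z)$ are torsion free, and
\begin{equation}\label{eq4}
\bP(\tt,q,z)=\sum_{w\in\cR}\ \sum_{K}\
q^{\,\Phi(w)}\,\Omega_{w,K}(q,z)\,\tt^{\,\vv(w)}
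\prod_{k\in K}\frac{(1+zq)\,qt_k}{1-qt_k}\,,
\end{equation}
where $K$ runs over the subsets of $K_0$ admissible for $w$. After expansion of
the geometric series, each monomial $\tt^{\,\vv}$, $\vv\in S$, comes from
exactly one pair $(w,K)$. The series $P_g(\tt,q)$ is obtained by putting $z=-1$
and dividing by $1-q$.
\end{theorem}

\begin{remark}
Theorem~1 of \cite{cdg} computes the specialization $z=-1$ for $V=\C^2$ and
$M=\emptyset$. Theorem~2 of \cite{cdg} computes it for $V=\C^2$, $C=\emptyset$
and $M=\{1,\ldots,s\}$.
\end{remark}

\begin{proof}
We first parametrize the semigroup $S$. Call a pair $(w,\ee)$,
$\ee\in\Z_{\ge0}^{K_0}$, admissible if the set $K(\ee)=\{k:\ e_k>0\}$ is
admissible for $w$. Its {\it value} is $\vv(w)+\ee$, where $\ee$ is extended by
zero on $M$. For $g\ne0$ write the divisor of $g\circ\pi$ as $w(g)+\Gamma_g$,
where $\Gamma_g$ is the strict transform.

\begin{lemma}\label{lemma1}
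Taking the value is a bijection from the set of admissible pairs $(w,\ee)$ with
$w\in\cR$ onto $S$. If $(w,\ee)$ corresponds to $\vv$, then $w(g)\ge w$ for all
non-zero $g\in J(\vv)$.
\end{lemma}

\begin{proof}
Let $\vv(g)$ be finite and put $e_k(g)=\Gamma_g\circ\widetilde C_k$. One has
$\Gamma_g\circ E_i=d_i(w(g))$, and $\Gamma_g$ passes through $P_k$ if
$e_k(g)>0$. So $(w(g),\ee(g))$ is admissible, and its value is $\vv(g)$.

Every admissible pair $(w,\ee)$ arises in this way. For $k\in K(\ee)$ take a
smooth disc transversal to $\D$ at $P_k$ whose intersection number with
$\widetilde C_k$ is $e_k$. Add $n_i(w,K(\ee))$ transversal discs at general
points of each $E_i$, and let $\Gamma$ be the union of all the discs. The divisor
$w+\Gamma$ has degree zero on each $E_i$, so it is principal by (R2). Its
equation is holomorphic outside $\D$ and hence, by normality, belongs to $\OO$.

Now let $\vv\in S$. A complex vector space is not a finite union of proper
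subspaces. Hence there is $g_0\in J(\vv)$ with $\vv(g_0)=\vv$ and
$w(g_0)\le w(g)$ for all non-zero $g\in J(\vv)$. So, among the admissible pairs
of value $\vv$, that of $g_0$ has the least cycle.

It remains to see that an admissible pair $(w,\ee)$ is the least one with its
value exactly when $w\in\cR$. A pair with the same value and a smaller cycle has
the form $(w-y,\ee')$, where $y>0$, $y_i=0$ for $i\in M$, and
$e'_k=e_k+y_{i(k)}$. At a component with $y_i=0$ it is automatically admissible,
since $d_i(w-y)\ge d_i(w)$ and the relevant $e_k$ do not change. At a component
with $y_i>0$ all the relevant $e'_k$ are positive, and admissibility reads
$d_i(w-y)\ge r_i$. This is the condition in the definition of $\cR$.
\end{proof}

Next we describe the fibres. Let $K$ be admissible for $w$, and let $\cN$ be the
line bundle on $\D$ with degrees $n_i(w,K)$. It is unique by (R1). Let
$\cA_{w,K}$ be the arrangement in $H^0(\D,\cN)$ with the following members: for
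$k\in K_0\setminus K$, the sections vanishing at $P_k$; for $i\in M$, the
sections vanishing identically on $E_i$. Since $\D$ is a tree and the degrees
are non-negative, any section of $\cN$ on one component extends to $\D$,
component by component.

\begin{lemma}\label{lemma2}
Let $\vv\in S$ correspond to $(w,\ee)$ and let $K=K(\ee)$. Then
$h(\vv)=\Phi(w)+\sum e_k$. There is a linear surjection
$$
J(\vv)\longrightarrow H^0(\D,\cN)\oplus\C^K
$$
under which the subspaces $J(\vv+\1_{\{\lambda\}})$ are the preimages of the
members of $\cA_{w,K}$ and of the coordinate hyperplanes of $\C^K$.
\end{lemma}

\begin{proof}
For each $k\in K$ blow up $e_k$ times the point where the strict transform of
$C_k$ meets the exceptional divisor. We get a resolution $(\X',\D')$ with new
chains $E_{k,1},\ldots,E_{k,e_k}$. Extend $w$ to a cycle $w'$ by giving
$E_{k,j}$ the coefficient $w_{i(k)}+j$, and put $\cL=\OO_{\X'}(-w')$. The degree
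of $\cL$ is $n_i$ on $E_i$, $1$ on $E_{k,e_k}$ and $0$ on the other new
components. At each blowing-up the cycle is replaced by its pullback plus the
new component, which increases $\Phi$ by $1$. Thus
$\Phi(w')=\Phi(w)+\sum e_k$.

Take coordinates $\xi,\eta$ at $P_k$ with $\D=\{\xi=0\}$ and
$\widetilde C_k=\{\eta=0\}$. By Lemma~\ref{lemma1}, the lifting of any
$g\in J(\vv)$ lies in $\OO_\X(-w)$. Near $P_k$ it therefore lies in the ideal
$\xi^{w_{i(k)}}\cdot(\eta,\xi^{e_k})$. The ideal $(\eta,\xi^{e_k})$ has order
$j$ along $E_{k,j}$, so $g$ is a section of $\cL$. On the other hand, the
entries of $\vv$ are the coefficients of $w'$ at the $E_i$, $i\in M$, and at the
components met by the branches. Hence $J(\vv)=H^0(\X',\cL)$, and (R3) gives the
value of $h(\vv)$. Moreover, $v_\lambda(g)>v_\lambda$ if and only if the section
$g$ vanishes on the corresponding component or at the corresponding point of
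$\D'$.

The restriction $H^0(\X',\cL)\to H^0(\D',\cL)$ is surjective. Indeed, a general
section $\sigma$ on $\D'$ has only simple zeroes, at smooth points of $\D'$. By
(R2), a union of transversal discs through these points is the divisor of a
section of $\cL$ on $\X'$. Its restriction divided by $\sigma$ is a nowhere zero
regular function on $\D'$, that is, a non-zero constant. So the image contains
the general section.

Finally, a section on $\D'$ consists of a section of $\cN$ on $\D$ together with
an arbitrary value at the point where the branch meets $E_{k,e_k}$, for each
$k\in K$.
\end{proof}

\begin{lemma}\label{lemma3}
The groups $H_{j,m}(\cA_{w,K})$ are free and $B(\cA_{w,K})=\Omega_{w,K}(q,z)$.
\end{lemma}

\begin{proof}
Let $\D_i$ be the union of $E_i$ and its descendants. Let $Q_i$ be the point
where $E_i$ meets its parent; for the root take a general point. Put
$W^i=H^0(\D_i,\cN)$, and let $\ell_i\ne0$ be the evaluation at $Q_i$. The points
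$P_k$, $k\notin K$, and the components from $M$ which lie in $\D_i$ define an
arrangement in $W^i$. Denote its index set by $\Lambda_i$.

Let $G^i$ be the complex of the arrangement cut on $\ker\ell_i$. Its weight
function $\rho_i(I)$ is the codimension of $W^i_I\cap\ker\ell_i$ in
$\ker\ell_i$. Call $I\subset\Lambda_i$ {\it tied} if $\ell_i$ vanishes on
$W^i_I$, and {\it free} otherwise. Let $G^i_0$ and $G^i_1$ be spanned by the free
and the tied subsets respectively. A subset of a free set is free. So
$\partial=\partial_0+\partial_1$, where $\partial_0$ preserves both summands and
$\partial_1$ maps $G^i_1$ to $G^i_0$. Thus $G^i$ is a double complex with two
columns.

At the root, the codimension of $W^1_I$ is $\rho_1(I)$ for $I$ free and
$\rho_1(I)+1$ for $I$ tied. Therefore
\begin{equation}\label{eq5}
G(\cA_{w,K})=(G^1_0,\partial_0)\oplus q\,(G^1_1,\partial_0).
\end{equation}
Here and below a factor $z^jq^m$ denotes the shift of the degree by $j$ and of
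the weight by $m$.

We consider double complexes of free abelian groups of finite rank, up to the
equivalence generated by maps which induce isomorphisms on
$\partial_0$-homology. Tensor products respect this equivalence. We use three
elementary double complexes:
\begin{itemize}
\item ${\sf F}$ is $\Z$ in column $0$, of degree and weight $0$;
\item ${\sf O}$ is $\Z$ in column $1$, of degree and weight $0$;
\item ${\sf U}$ is $\Z$ of degree $1$ in column $1$, mapped isomorphically by
$\partial_1$ onto $\Z$ of degree $0$ in column $0$, both of weight $0$.
\end{itemize}
We claim that $G^i$ is equivalent to a direct sum of shifts of ${\sf F}$,
${\sf U}$ and ${\sf O}$, in which the coefficient of each of them is the sum of
the products $\prod_{E_j\subset\D_i}\omega_j$ over the colourings of $\D_i$ that
give $E_i$ the colour of the same name. The claim implies the lemma, because
${\sf F}$, ${\sf U}$, ${\sf O}$ contribute to the homology of (\ref{eq5}) free
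groups with Poincar\'e polynomials $1$, $1+zq$, $q$.

We prove the claim by induction from the leaves. Put $n=n_i$. Let $c$ run over
the children of $E_i$ and the points $P_k\in E_i$, $k\notin K$. If $c$ is such a
point, declare $\emptyset$ free and $\{k\}$ tied, and put $\rho_c=0$ and
$G^c={\sf U}$. A subset $I\subset\Lambda_i$ which does not contain the index of
$E_i$ splits into parts $I_c$. Let $\beta$ be the number of tied parts.
Restriction to $E_i$ maps $W^i_I$ onto the space of sections of
$\OO_{\P^1}(n)$ which vanish at $\beta$ distinct points, different from $Q_i$.
Its kernel is the direct sum, over the children, of the spaces
$W^c_{I_c}\cap\ker\ell_c$. Hence
\begin{equation}\label{eq6}
\rho_i(I)=\sum_c\rho_c(I_c)+\min(\beta,n),\qquad
I\mbox{ is free}\iff\beta\le n .
\end{equation}
If $i\in M$, then $I\cup\{i\}$ is tied and has weight $\sum_c\rho_c(I_c)+n$.

Let $T=\bigotimes_cG^c$, with columns $T_\beta$. Both summands in (\ref{eq6})
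are monotone in $I$. So the removal of an element preserves $\rho_i$ if and only
if it preserves both. This gives the following description of $G^i$.

If $i\notin M$, raise the weight of $T_\beta$ by $\min(\beta,n)$, and replace
the maps $\partial_1:T_\beta\to T_{\beta-1}$ with $\beta\le n$ by zero. Then
collect the columns with $\beta\le n$ into $G^i_0$ and the others into $G^i_1$.
If $i\in M$, add moreover to $G^i_1$ a copy $x_i\wedge T$ of $zq^n\,T$, with
$$
\partial(x_i\wedge x)=x_{\ge n}-x_i\wedge\partial_Tx ,
$$
where $x_{\ge n}$ is the part of $x$ in the columns $\beta\ge n$.

These constructions are additive and functorial in $T$. They respect
equivalence, because each new column has a finite filtration whose quotients are
shifted columns of $T$. By the induction hypothesis we may therefore assume that
every $G^c$ is elementary. Suppose that $a$ of them are ${\sf U}$ and $b$ are
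${\sf O}$. Then $\partial_0=0$ on $T$, and $(T,\partial_1)$ is the Koszul complex
$\cK_j=\bigwedge^j\Z^a$, with $\cK_j$ in column $b+j$. Put $m=n-b$.

Let $a\ge1$. The Koszul complex is then split exact, and $\partial\cK_{j+1}$ is
a direct summand of $\cK_j$ of rank $\binom{a-1}{j}$. If $i\in M$, the part
$x_i\wedge T$ is an acyclic quotient of $G^i_1$, so omitting it gives an
equivalent subcomplex. If $m<0$, then $G^i_0=0$ and $G^i_1$ is acyclic. If
$m\ge0$, then $G^i_0=\bigoplus_{j\le m}\cK_j$ has zero differential, and $\cK_j$
has degree $j$ and weight $b+j$. The column $G^i_1=\bigoplus_{j>m}\cK_j$ maps
quasi-isomorphically onto $\partial\cK_{m+1}\subset\cK_m$. We obtain ${\sf U}$
with the coefficient $q^b\binom{a-1}{m}(zq)^m$ and ${\sf F}$ with the coefficient
$$
q^b\Bigl(\sum_{j\le m}\binom{a}{j}(zq)^j-\binom{a-1}{m}(zq)^m\Bigr)
=q^b(1+zq)\sum_{j<m}\binom{a-1}{j}(zq)^j .
$$
This is the first row of the table.

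Let $a=0$, so that $T=\Z$ lies in column $b$. For $i\notin M$ we obtain
$q^b\,{\sf F}$ if $b\le n$ and $q^n\,{\sf O}$ if $b>n$. For $i\in M$ there is a
second generator $x_i$, which is tied and has degree $1$ and weight $n$. If
$b<n$, it is a cycle and we obtain $q^b\,{\sf F}\oplus zq^n\,{\sf O}$. If $b=n$,
we obtain $q^n\,{\sf U}$. If $b>n$, the two generators form an acyclic complex
in column $1$. These are the other two rows.
\end{proof}

By Lemma~\ref{lemma2}, the complex attached to $F_\vv$ is the tensor product of
$G(\cA_{w,K})$ and the complex of the coordinate hyperplanes in $\C^K$. The
latter has zero differential and Poincar\'e polynomial $(1+zq)^{\#K}$.
Lemma~\ref{lemma3} and Proposition~\ref{prop1} show that $H^*(F_\vv;\Z)$ is free
and that
$$
q^{\,h(\vv)}B_\vv(q,z)\,\tt^{\,\vv}=
q^{\,\Phi(w)}\,\Omega_{w,K}(q,z)\,\tt^{\,\vv(w)}
\prod_{k\in K}(1+zq)(qt_k)^{e_k}.
$$
Summation over the pairs of Lemma~\ref{lemma1} gives (\ref{eq4}). The last
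assertion of the theorem is (\ref{eq2}).
\end{proof}

\begin{corollary}\label{cor1}
For a curve {\rm(}$M=\emptyset${\rm)} the sum {\rm(\ref{eq4})} is finite. In the
resulting formula for $P_g(\tt,q)$ all contributions to a monomial
$q^{\,h(\vv)+j}\,\tt^{\,\vv}$ have the same sign $(-1)^j$.
\end{corollary}

\begin{proof}
Finiteness follows from (\ref{eq3}). By induction from the leaves, the colour
${\sf o}$ does not occur in a non-zero term. So all $b_i=0$, and all $\omega_i$
are polynomials in $zq$ with non-negative coefficients.

It remains to see that each non-zero term contains a visible factor $1+zq$,
which absorbs the division by $1-q$. This is clear if $K\ne\emptyset$. Otherwise
go from some $E_{i(k)}$ towards the root. The first component of colour
${\sf f}$ on this path has $a_i\ge1$ and supplies the factor. If there is none,
then $\omega_0=1+zq$.
\end{proof}

For a plane curve, Corollary~\ref{cor1} and \cite{gn} thus express the ranks of
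the link Floer homology $HFL^-$ as sums of products of binomial coefficients.

\begin{example}
For the cusp $y^2=x^3$ the self-intersection numbers are $-3,-2,-1$, and the
curve meets $E_3$. There are six minimal cycles. Their vectors $(d_1,d_2,d_3)$
are $(0,0,0)$, $(1,0,0)$, $(0,1,0)$, $(2,0,0)$, $(1,1,0)$, $(0,0,1)$, and they
give, in this order, the six summands of
$$
P_g=1+qt^2+q^2t^3+q^3t^4+q^4t^5+\frac{q^5t^6}{1-qt}\,.
$$
\end{example}

\begin{example}
The curve $x(x^2-y^2)\,y(y^2-x^4)=0$ is resolved by two blowing-ups, with three
branches on each component. The cycle $w=2E_1+3E_2$ is minimal, $d_1=d_2=1$ and
$\Phi(w)=4$. The colours ${\sf f}$ and ${\sf u}$ of $E_2$ give the two terms of
$$
\Omega_{w,\emptyset}=(1+zq)\bigl((1+zq)(1+2zq)+2zq\,(1+3zq)\bigr).
$$
So the coefficient of $P_g$ at $(t_1t_2t_3)^2(t_4t_5t_6)^3$ is
$q^4(1-5q+8q^2)$.
\end{example}

\begin{example}
For divisorial valuations the class of $F_\vv$ can hide a part of its
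cohomology. Let $\D$ be a chain of five components, all in $M$, and let
$(d_i)=(0,1,0,1,1)$. Then $F_\vv=(\C^*)^2\times(\C^2\setminus\{0\})$ and
$B_\vv=(1+zq)^2(1+zq^2)$. The terms $z^2q^2$ and $zq^2$ cancel at $z=-1$.
\end{example}

Theorem~\ref{theo1} also applies to the semigroup series
$\widehat P_g=\sum_\vv[\P F_\vv]\,\tt^{\,\vv}$, which was computed in
\cite[Theorem~3]{cdg} for the collection of all components. For $V=\C^2$ the
intersection form is unimodular. Put $\mm_i=\vv(w)$ for the cycle $w$ with
$d_j(w)=\delta_{ij}$.

\begin{corollary}\label{cor2}
For any finite collection of curve and divisorial valuations on $(\C^2,0)$, the
series $\widehat P_g$ is a rational function with the denominator
$$
\prod_{k\in K_0}(1-t_k)\prod_{i\in M}(1-\tt^{\,\mm_i})(1-\LL\,\tt^{\,\mm_i}).
$$
\end{corollary}

\begin{proof}
One has $(\LL-1)[\P F_\vv]=\LL^{\rho(\Lambda)}B_\vv(\LL^{-1},-1)$. Fix $K$, the
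colouring and the numbers $d_i$, $i\notin M$; by (\ref{eq3}) there are finitely
many choices. The numbers $n_i\ge0$, $i\in M$, and $e_k>0$, $k\in K$, then vary
independently. We have $\dim H^0(\D,\cN)=1+\sum n_i$, and the dimension of the
intersection of all members of $\cA_{w,K}$ does not depend on these variables.
So $\rho(\Lambda)-\sum_{i\in M}n_i$ is constant. For large $n_i$ the factor
$\LL^{n_i}\omega_i$ is either constant or a constant multiple of $\LL^{n_i}$.
Summing over each variable gives the statement.
\end{proof}

\section{The matroids of plane curve singularities.}\label{sec3}

For a curve and $\vv\in S$, the fibre $F_\vv$ is the complement of a hyperplane
arrangement. Following \cite{gn}, its matroid is called the {\it local matroid}
of the curve at $\vv$. It has the rank function $h(\vv+\1_I)-h(\vv)$ and no
loops. It depends only on the curve, and not on its embedding. By (\ref{eq1}),
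the coefficient of $P_g$ at $\tt^{\,\vv}$ is a normalization of its reduced
characteristic polynomial.

We use the terminology of \cite{oxl}. Recall how the 2-sum of two vector
configurations is formed. In each of them one chooses a vector which is neither
a loop nor a coloop. One identifies the two vectors in the direct sum of the
ambient spaces, and then deletes them. A matroid is called {\it 2-level} if it
can be built from uniform matroids by direct sums and 2-sums. By
\cite[Theorem~1.2]{gs}, these are exactly the matroids with no minor isomorphic
to $M(K_4)$, ${\cal W}^3$, ${\sf Q}_6$ or ${\sf P}_6$. In particular, the class is
closed under taking minors. Here ${\sf P}_6$ is the matroid of six points in the
projective plane with exactly one collinear triple.

\begin{theorem}\label{theo2}
For a non-empty matroid the following are equivalent:
\begin{itemize}
\item[{\rm 1)}] it is a local matroid of a plane curve singularity;
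\item[{\rm 2)}] it is a local matroid of a curve on a rational surface
singularity;
\item[{\rm 3)}] it is loopless and 2-level.
\end{itemize}
\end{theorem}

\begin{proof}
Consider a tree of projective lines with a line bundle of degrees $n_i\ge0$ and
finitely many distinct smooth marked points. The evaluations of sections at
these points form a matroid, which we call a {\it tree matroid}. By (\ref{eq6})
it does not depend on the positions of the points on the components. A single
line with $p$ marked points gives the uniform matroid of rank $\min(n+1,p)$.
Gluing two trees at marked points identifies the two evaluations. So it gives
the 2-sum, provided that neither point is a coloop.

The implication $1)\Rightarrow2)$ is trivial. Assume 2). By Lemma~\ref{lemma2},
the local matroid is the direct sum of coloops and a tree matroid. Add $n_i+2$
further marked points to each component. The enlarged tree matroid is an
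iterated 2-sum of uniform matroids, and the original one is its restriction.
This proves 3).

Assume 3). A 2-sum is connected only if both summands are
(\cite[Section~7.1]{oxl}). Hence each connected component of the matroid, unless
it is a single element, is an iterated 2-sum of connected uniform matroids with
at least two elements. Such a uniform matroid has $p$ elements and rank $n+1$
with $0\le n\le p-2$. So the component is a tree matroid in which
$n_i\le p_i-2$, where $p_i$ is the number of nodes and marked points on $E_i$.
A single element is represented by a line of degree $0$ with one marked point.

Suppose that there are $l$ connected components. Attach their trees, at new
points, to one more line of degree $l-1$, and take this line as the root. A
section on it takes arbitrary values at the $l$ nodes. Therefore the new tree
represents the whole matroid. Let $c_i$ be the number of children of $E_i$ and
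$r_i$ the number of its marked points. For all $i$, including the root,
\begin{equation}\label{eq7}
n_i\le r_i+c_i-1 .
\end{equation}

Realize this tree as an exceptional divisor over $(\C^2,0)$. Blow up the origin
to get the root, and get each child by blowing up a general point of its parent.
Then $E_i\circ E_i=-c_i-1$. Let $C$ be the image of a union of transversal discs
at the marked points, and let $w$ be the cycle with $d_i(w)=n_i$.

We check that $w$ is minimal. Given an effective cycle $y\ne0$, choose $i$ with
$y_i$ maximal and, subject to this, as far from the root as possible. The
coefficient of $y$ is at most $y_i$ at the parent of $E_i$ and at most $y_i-1$ at
each child. Hence $y\circ E_i\le-c_i$, and (\ref{eq7}) gives
$$
d_i(w-y)=n_i+y\circ E_i<r_i .
$$
Thus $w\in\cR$. By Lemma~\ref{lemma2}, the local matroid of $C$ at $\vv(w)$ is
the given one.
\end{proof}

\begin{example}
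Take six lines through the origin in $\C^3$ with exactly one coplanar triple.
The local matroid of their union at $(1,\ldots,1)$ is ${\sf P}_6$. So this curve
cannot be embedded in any rational surface singularity, of any embedding
dimension.
\end{example}

\section{Curves on non-rational surface singularities.}\label{sec4}

\begin{theorem}\label{theo3}
For a normal surface singularity $(V,0)$ the following are equivalent:
\begin{itemize}
\item[{\rm 1)}] $(V,0)$ is rational;
\item[{\rm 2)}] any two curves on $(V,0)$ with a common embedded resolution and
the same numbers $i(k)$ have the same series $P_g(\tt,q)$;
\item[{\rm 3)}] all local matroids of curves on $(V,0)$ are 2-level;
\item[{\rm 4)}] no local matroid of a curve on $(V,0)$ has a minor ${\sf P}_6$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorems~\ref{theo1} and~\ref{theo2}, 1) implies 2) and 3), and 3) implies
4). Suppose that $(V,0)$ is not rational. We show that 2) and 4) fail.

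Let $(\X,\D)$ be a resolution with simple normal crossings. By Laufer's
criterion (\cite{lau}; see also \cite[Section~2]{abel}) there is a meromorphic
2-form $\theta$ on $\X$ which is holomorphic outside $\D$ and has a pole along
some component. Let $o_i\in\Z$ be the order of its pole along $E_i$, and put
$y_i=\max(o_i-1,0)$.

{\it Step 1: a line bundle adapted to $\theta$.} Choose a cycle $w^0$ so that all
$d_i(w^0)>0$ and both $\OO_\X(-w^0)$ and $\OO_\X(-w^0-y)$ are generated by
sections. A large multiple of any cycle with all $d_i>0$ will do. Let $f_0$ and
$g_0$ be general sections of these bundles. The strict transform of $\{f_0=0\}$
meets each $E_i$ transversally in $d_i(w^0)$ smooth points of $\D$. These points
lie neither on the strict transform of $\{g_0=0\}$ nor on the non-exceptional
part of the divisor of $\theta$. At such a point there are coordinates in which
$$
(f_0,g_0)=\xi^{w^0_i}\cdot(\eta,\xi^{y_i}),\qquad
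\theta=\mbox{unit}\cdot\xi^{-o_i}\,d\xi\wedge d\eta .
$$
At the other points of $\D$ the function $f_0$ generates $\OO_\X(-w^0)$.

Blow up each of these points $y_i$ times along $\{\eta=0\}$. The ideal
$(f_0,g_0)$ becomes invertible. Its degree is positive exactly on the last
components of the new chains and on the $E_i$ with $y_i=0$. Each blowing-up
lowers the order of the pole of $\theta$ by one. So $\theta$ has at most a simple
pole along every component of positive degree, and it has a simple pole along at
least one of them.

Denote the new resolution again by $(\X,\D)$, and let $\cL=\OO_\X(-w)$ be a high
power of this invertible ideal. It is the pullback of a relatively very ample
bundle on the normalized blowing-up of $(f_0,g_0)$. Hence its sections generate
it and separate any two points of $\D$ outside the components of degree zero.
Let $W$ be the image of $H^0(\X,\cL)$ in $H^0(\D,\cL)$. Every point of $\D$
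defines, up to a factor, a non-zero evaluation in $W^*$.

{\it Step 2: a linear relation.} A general section $f$ of $\cL$ vanishes on
transversal discs at points $Q_1,\ldots,Q_N$, which avoid any given finite subset
of $\D$. For $g\in H^0(\X,\cL)$ the 2-form $g\theta/f$ is holomorphic, hence
closed, outside $\D$ and these discs. The small tori around the points $Q_j$,
suitably oriented, are homologous to the boundary components of the complement
of a tubular neighbourhood of $\{f=0\}$ in the link of $(V,0)$. By Stokes'
theorem the integrals of $g\theta/f$ over them add up to zero.

Near $Q_j$ the form is
$\mbox{unit}\cdot\sigma\,\xi^{-o}\eta^{-1}\,d\xi\wedge d\eta$, where $o\le1$ and
$\sigma$ represents the section $g$. Its integral is zero if $o\le0$, and is a
fixed non-zero multiple of $\sigma(Q_j)$ if $o=1$. The second case occurs, so the
evaluations at the $Q_j$ are linearly dependent. No two of them are
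proportional. Hence a minimal dependent subset $Z$ has at least three elements,
say $Q_1,Q_2,Q_3\in Z$.

{\it Step 3: a minor ${\sf P}_6$.} If $g\in W$ vanishes at all $Q_j$, then $g/f$
is regular on $\D$ and hence constant. So the evaluations at the $Q_j$ span the
hyperplane $f^\perp\subset W^*$. Extend $Z\setminus\{Q_3\}$, by some of the
$Q_j$, to a basis $\{Q_1,Q_2\}\cup Y$ of this hyperplane. The sections in $W$
which vanish on $Y$ form a three-dimensional space containing $f$. It defines a
map to $\P^2$ near $Q_1,Q_2,Q_3$. The images of these points are three distinct
points of the line $\{f=0\}$. The other nearby points of $\D$ are mapped off this
line.

For $j=1,2,3$ take a general point $Q'_j\in\D$ near $Q_j$. Among the images of
the six points, only the triple $Q_1,Q_2,Q_3$ is collinear. Indeed, any other
triple can be specialized, by putting some $Q'_l=Q_l$, to two distinct points of
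the line and one point off it. So the evaluations at the six points and at $Y$
form a matroid whose contraction by $Y$ is ${\sf P}_6$.

{\it Step 4: the curves.} Let $C$ be the image of a union of transversal discs at
the six points, at the points of $Y$, and at so many further points that
$r_i>d_i(w')$ for all $i$ and all $0\le w'\le w$. Put $v_k=w_{i(k)}$. Then
$\vv\in S$ and $J(\vv)\supset H^0(\X,\cL)$. A general element of $J(\vv)$ has the
least cycle $w'$ among the elements of this ideal, so $w'\le w$. If $w'_i<w_i$,
its strict transform passes through $r_i>d_i(w')$ points of $E_i$, which is
impossible. Thus $J(\vv)=H^0(\X,\cL)$. The local matroid of $C$ at $\vv$ is
therefore the matroid of the evaluations on $W$, and 4) fails.

Now move the disc at $Q_3$ to a nearby point of the same component. The same
argument applies to the new curve $C'$. The subset corresponding to $Z$ becomes
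independent, because the moved evaluation is not in $f^\perp$. So $C$ and $C'$
have different Hilbert functions.

But $P_g$ determines $h$ (cf.\ \cite{hilb}). Indeed, by (\ref{eq1}) its
coefficient at $\tt^{\,\uu}$ has order $h(\uu)$ in $q$ for $\uu\in S$ and
vanishes otherwise. Taking the value of a general element of $J(\vv)$ shows that
$h(\vv)=\min\{h(\uu):\ \uu\in S,\ \uu\ge\vv\}$. Hence 2) fails as well.
\end{proof}

\end{document}
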